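\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nrem}[thm]{Notational Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caJ}{\mathcal{J}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caW}{\mathcal{W}}
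\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\wt}{\widetilde}
\newcommand{\LC}{\overline{\nabla}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Edge universality in total variation for free sums of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the joint law of a growing number of top eigenvalues of $A+UBU^*$, with $A,B$ deterministic of size $N$ and $U$ Haar unitary or orthogonal. We show that, after a deterministic unfolding, the $k$ largest eigenvalues are within total variation distance $N^{\epsilon}(k/N)^{2/3}$ of the $k$ largest points of the Airy process, uniformly in $k$. Edge universality therefore holds jointly for $N^{1-\epsilon}$ eigenvalues and for all events. With the usual affine scaling it holds for $k=o(N^{2/5})$, and this threshold is sharp. We assume only that $A$ and $B$ are bounded and that the subordination functions at the edge stay away from their spectra. The main step shows that, conditionally on the top eigenvalues, eigenvector overlaps are a polynomial function of the eigenvalue up to a negligible error.
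\end{abstract}

{\footnotesize\textit{AMS Subject Classification (2020)}: 60B20, 46L54}

\section{Introduction}

Let $A$ and $B$ be deterministic $N\times N$ self-adjoint matrices, and let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of
\begin{equation}\label{eq:model}
A+UBU^*,
\end{equation}
where $U$ is Haar orthogonal ($\beta=1$) or Haar unitary ($\beta=2$). Ji and Park \cite{JP} proved that $\gamma N^{2/3}(\lambda_1-E_+)$ converges weakly to the Tracy--Widom law, for suitable $\gamma$ and $E_+$, and noted the extension to a fixed number of eigenvalues. They assume that the spectral distributions of $A$ and $B$ converge at rate $N^{-1+\epsilon}$ to densities with a power law of exponent in $(-1,1)$ at the upper edge.

We ask how much of the spectrum is described by the limiting Airy$_\beta$ process $\alpha_1>\alpha_2>\cdots$. Let $T$ be the increasing map that carries the free convolution of the two spectral distributions, near its upper edge, to the density $\pi^{-1}\sqrt{-x}$. We prove that
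\begin{equation}\label{eq:intro}
\dTV\Big(\big(N^{2/3}T(\lambda_i)-s\big)_{i\le k},\ (\alpha_i)_{i\le k}\Big)\le N^{\epsilon}\Big(\frac kN\Big)^{2/3},\qquad 1\le k\le N,
\end{equation}
where $s$ is a small deterministic shift, equal to zero for $\beta=2$. This strengthens the theorem of \cite{JP} in four ways. The number of eigenvalues may be as large as $N^{1-\epsilon}$. Weak convergence is replaced by total variation, so that statistics such as the smallest of the first $k$ gaps are covered. There is a rate. Finally, the spectra of $A$ and $B$ need not converge, and they may have macroscopic multiplicities and gaps. For the affine scaling of \cite{JP} we deduce that total variation convergence holds when $k=o(N^{2/5})$, and in general fails when $k\gg N^{2/5}$.

Green function comparison needs observables that are smooth on a scale larger than $1/N$, so it is not suited to \eqref{eq:intro}. We instead join two free sums by a path $H_u$ and follow the law of the top eigenvalues. The proof has three parts:
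\begin{itemize}
\item[(i)] vector fields on the group that move the top spectral block of $H_u$ in any prescribed direction;
\item[(ii)] a decoupling estimate for the conditional expectation of the velocity $\partial_u\lambda_i$, given the top eigenvalues;
\item[(iii)] two integrations by parts, which remove all derivatives from the observable.
\end{itemize}
Part (ii) is the main one. The velocity $\partial_u\lambda_i$ is an eigenvector overlap. Its natural fluctuations have order $N^{-1/2}$ and depend roughly on $i$. We show that its conditional expectation is a polynomial in $\lambda_i$, with coefficients independent of $i$, up to $N^{-D}$ for any $D$. To this end we rotate the top eigenvectors among themselves while keeping the eigenvalues fixed. The resulting Schwinger--Dyson equation is a contraction, because the fields in (i) are chosen so that the leading fluctuation of their divergence cancels.

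This compares any two free sums of the same size. To reach the Airy process we change the size, using that $YY^*$ and $Y^*Y$ have the same nonzero eigenvalues.

\subsection{Related works}
The global law for \eqref{eq:model} is due to Voiculescu \cite{Vo}. Resolvent methods were developed in \cite{PV,Ka}, and optimal local laws were proved by Bao, Erd\H{o}s and Schnelli \cite{BES17,BES20}. Che and Landon \cite{CL} proved bulk universality. At the edge, the closest work is \cite{JP}. Airy limits for other classes of sums were obtained by Ahn \cite{Ahn} and by Keating and Xu \cite{KX}, and Bourgade and Huang \cite{BH} gave a general route to weak convergence through loop equations. Rates for the largest eigenvalue are known for Gaussian and unitary invariant ensembles \cite{JM,Bo,LMZ} and for Wigner matrices \cite{SX}. Universality of finitely many eigenvalues with growing indices appears in \cite{BEY}.

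The comparison of whole spectra by a change of variables was introduced for $\beta$-ensembles by Shcherbina \cite{Sh} and by Bekerman, Figalli and Guionnet \cite{BFG}. Figalli and Guionnet \cite{FG} extended it to perturbative several-matrix models. Our comparison is in their spirit, but we have neither a usable formula for the density nor a small coupling constant. The width of the spectral window serves as the small parameter. The iteration in Section~\ref{sec:dec} is modelled on the weak coupling analysis of unitary integrals in \cite{CGM}, and (iii) is the usual scheme of Malliavin calculus. Appendix~\ref{app:ll} uses the recursive moment method of \cite{LS,BES20} and the argument of \cite{PV,Ka}.

\subsection{Organization}
Section~\ref{sec:main} states the results. Section~\ref{sec:pre} collects preliminaries and constructs the fields in (i). Section~\ref{sec:proof} states (ii) and (iii) and derives the results from them. Section~\ref{sec:dec} proves (ii), and Section~\ref{sec:der} contains the derivative estimates. The two appendices treat the free convolution and the local laws.

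\begin{nrem}
We write $\tr=N^{-1}\Tr$, and $\|\cdot\|_p$ for the Schatten norms, with $\|\cdot\|=\|\cdot\|_\infty$. The number $\epsilon>0$ is small and fixed. Constants $C$ that occur in exponents of $N$ are absolute. Other constants may depend on all fixed parameters, but not on $N$, $k$ or the matrices. An event holds with overwhelming probability (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. ``Hermitian'' means real symmetric when $\beta=1$, and $\theta=2-\beta$.
\end{nrem}

\section{Definitions and main result}\label{sec:main}

We allow any fixed number $J\ge2$ of summands. The case $J=2$ gives the eigenvalues of \eqref{eq:model}.

\begin{defn}\label{def:model}
Let $\bfA=(A_1,\dots,A_J)$ be real diagonal $N\times N$ matrices, and let $U_1,\dots,U_J$ be independent Haar orthogonal or Haar unitary matrices. Put
\[
X_j=U_jA_jU_j^*,\qquad H=X_1+\dots+X_J .
\]
The eigenvalues of $H$ are $\lambda_1\ge\dots\ge\lambda_N$, with unit eigenvectors $\mathbf u_i$. Let $\mu$ be the free additive convolution of the spectral distributions of the $A_j$. Let $K_j$ be the inverse of the decreasing function $g_j(\omega)=\tr(\omega-A_j)^{-1}$, $\omega>\lambda_{\max}(A_j)$, and put
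\[
K(y)=\sum_jK_j(y)-\frac{J-1}{y}.
\]
\end{defn}

\begin{assump}\label{ass}
The tuple $\bfA$ is \emph{$\tau$-regular} for a fixed $\tau>0$. This means that $\|A_j\|\le1/\tau$ and that there is $y_*>0$ with
\[
K'(y_*)=0,\qquad \omega_j:=K_j(y_*)\ge\lambda_{\max}(A_j)+\tau\quad\text{for all }j.
\]
\end{assump}

The $\omega_j$ are the values of the subordination functions at the edge. These notions also make sense for tuples of compactly supported probability measures. We set
\[
E_+=K(y_*),\qquad \gamma=\big(2/K''(y_*)\big)^{1/3}.
\]

\begin{lem}\label{lem:edge}
Under Assumption~\ref{ass} we have $y_*\asymp1$, $\gamma\asymp1$, $|\omega_j|\le C$ and $E_+=\min K=\max\supp\mu$. There is a function $T$, analytic and bounded by $C$ on $|x-E_+|\le c$, such that $T(E_+)=0$, $T'(E_+)=\gamma$ and
\[
\mu([x,\infty))=\frac{2}{3\pi}\big(-T(x)\big)^{3/2},\qquad E_+-c\le x\le E_+ .
\]
\end{lem}

We extend $T$ from a smaller interval to a diffeomorphism of $\R$ with $T'\asymp1$ and bounded higher derivatives. The extension plays no role. The Airy$_\beta$ process $(\alpha_i)$ is the limit in finite-dimensional distributions of $(N^{2/3}(\lambda_i-2))_i$ for the GOE or GUE with limiting spectrum $[-2,2]$; see \cite{RRV}.

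\begin{thm}\label{thm:main}
For every $\epsilon>0$ there is $N_0=N_0(\epsilon,\tau,J)$ with the following property. If $N\ge N_0$ and $\bfA$ is $\tau$-regular, then there is a deterministic $s$ with $|s|\le N^{-1/3+\epsilon}$ such that
\[
\dTV\Big(\big(N^{2/3}T(\lambda_i)-s\big)_{i\le k},\ (\alpha_i)_{i\le k}\Big)\le N^{\epsilon}\Big(\frac kN\Big)^{2/3}\qquad\text{for all }1\le k\le N.
\]
For $\beta=2$ one can take $s=0$.
\end{thm}

\begin{cor}\label{cor:affine}
Consider a sequence of $\tau$-regular tuples. Let $|\wt E-E_+|+|\wt\gamma-\gamma|\le N^{-9/10}$ and $k=k(N)$, and put
\[
d_N=\dTV\Big(\big(\wt\gamma N^{2/3}(\lambda_i-\wt E)\big)_{i\le k},\ (\alpha_i)_{i\le k}\Big).
\]
\begin{itemize}
\item[(i)] If $k/N^{2/5}\to0$, then $d_N\to0$.
\item[(ii)] If $k/N^{2/5}\to\infty$ and $\liminf|T''(E_+)|>0$, then $d_N\to1$.
\end{itemize}
\end{cor}

The condition in (ii) says that the density of $\mu$ has a nonvanishing term of order $(E_+-x)^{3/2}$. For the semicircle law, $T''(E_+)=1/10$.

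\begin{rem}
Under the hypotheses of \cite{JP}, the pair of limiting measures is regular; this is \cite[Lemma 3.3 (iii), (iv)]{JP} at $t=0$. By Lemma~\ref{lem:stab}(i) below, $(A,B)$ is then regular for large $N$, and $E_+$ and $\gamma$ are within $N^{-1+\epsilon}$ of their limits. So Corollary~\ref{cor:affine} applies with the limiting constants, and the case $k=1$ contains the main theorem of \cite{JP}.
\end{rem}

\begin{rem}
The proof also gives Theorem~\ref{thm:main} for the GOE and GUE. Hence $H$ can be coupled with a Gaussian matrix so that, with probability $1-o(1)$, its top $N^{1-\epsilon}$ eigenvalues are exactly the images of the Gaussian ones under one deterministic increasing map.
\end{rem}

\begin{rem}
Apart from $N^\epsilon$, the bound has the right order at both ends of the range of $k$. For $k=N$ the distance is $1$, since $\Tr H$ is deterministic. For $k=1$ and the GUE, the first correction to the Tracy--Widom distribution function $F_2$ is $N^{-2/3}(\frac{x^2}{20}F_2'-\frac3{40}F_2'')$ \cite{Bo}, and unfolding removes only the first term. We do not prove a matching lower bound for intermediate $k$. We expect that $N^\epsilon$ can be replaced by a constant, which would cover all $k=o(N)$, but we do not prove this either.
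\end{rem}

\section{Preliminaries}\label{sec:pre}

\subsection{Stability and local laws}
Lemma~\ref{lem:edge} and the next lemma are proved in Appendix~\ref{app:edge}.

\begin{lem}\label{lem:stab}
\begin{itemize}
\item[(i)] Start from a $\tau$-regular tuple of measures. Suppose that a second tuple has supports in $[-C,\omega_j-\tau/2]$, and that its Cauchy transforms differ from the $g_j$ by at most $\delta\le c$ on $|\omega-\omega_j|\le\tau/4$. Then it is $c$-regular, and its $E_+$ and $T$ differ from the original ones by $O(\delta)$, the latter on a fixed complex disc.
\item[(ii)] If $\bfA$ and $\wt\bfA$ are $\tau$-regular, then the joint tuple $(u\bfA,(1-u)\wt\bfA)$ is $c$-regular for all $u\in[0,1]$. Its $E_+$ and $T$ are smooth in $u$, with bounded derivatives.
\end{itemize}
\end{lem}

A \emph{function of $X_j$} will mean a matrix $b=U_jb_0U_j^*$, with $b_0$ deterministic, real, diagonal and bounded. The main examples are
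\[
Q_j=\omega_j-X_j,\qquad\rho_j=Q_j^{-1}.
\]
For such $b$ we put $\sigma(b)=\tr(b\rho_j^2)/\tr\rho_j^2$ and $\mathring b=b-\sigma(b)$. Differentiation of $g_j\circ K_j=\mathrm{id}$ gives
\begin{equation}\label{eq:crit}
\tr\rho_j=y_*,\qquad\sum_j\frac1{\tr\rho_j^2}=\frac{J-1}{y_*^2},\qquad
\sum_j\frac{2\big(\sigma(\rho_j)\sigma(Q_j)-1\big)}{\tr\rho_j^2}=y_*K''(y_*).
\end{equation}
When a scale $\kappa$ has been chosen, we write
\[
G=(E_++2\kappa-H)^{-1},\qquad Z=\kappa G .
\]
The next two propositions are proved in Appendix~\ref{app:ll}.

\begin{prop}\label{prop:ll}
Let $N^{-2/3+\epsilon}\le\kappa\le1$, and let $b$ be a function of $X_j$. Then w.o.p.\ $\#\{i:\lambda_i\ge E_+-\kappa\}\asymp N\kappa^{3/2}$, and
\begin{equation}\label{eq:ll}
\lambda_1\le E_++\kappa,\qquad\|Z\|_2^2\le CN\kappa^{3/2},\qquad|\tr bG-\tr b\rho_j|\le C\sqrt\kappa,\qquad\|Z\mathring bZ\|\le C\sqrt\kappa .
\end{equation}
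\end{prop}

\begin{prop}\label{prop:mean}
Let $\kappa=N^{-6\epsilon}$. Let $\phi$ be supported in $|x-E_+|\le C\kappa$, with $|\phi^{(q)}|\le C_q\kappa^{-q}$ for all $q\ge0$. Then $|\E\tr\phi(H)-\int\phi\,\dd\mu|\le N^{-\beta+C\epsilon}$.
\end{prop}

\subsection{Calculus on the group}
For $\beta=1$ we may take $U_j\in SO(N)$, since $A_j$ commutes with a reflection. Let $\bbG$ be the product of the $J$ groups. For $a=(a_j)$ in its Lie algebra, $\nabla_a$ is the derivative along $U_j\mapsto e^{ta_j}U_j$. Thus $\nabla_ab=[a_j,b]$ for a function $b$ of $X_j$. A vector field is given by a point-dependent $a$, called its \emph{generator}.

On Hermitian and on anti-Hermitian matrices we use the inner product $\frac\beta2\Tr Y^*Y'$, with orthonormal bases $(e_r)$ and $(a_r)$ respectively. Then
\begin{equation}\label{eq:cas}
\sum_ra_rYa_r=\theta Y^\top-\Tr Y,\qquad\sum_ra_r\Tr(a_rY)=\theta Y^\top-Y,\qquad\sum_re_r\Tr(e_rY)=Y+\theta Y^\top .
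\end{equation}
We write $\nabla_{jr}$ for the derivative in the direction $a_r$ in the $j$th factor. These fields preserve Haar measure. The Laplacian $\Delta=\sum\nabla_{jr}^2$ commutes with every $\nabla_a$ and has spectral gap at least $cN$. Lipschitz functions have Gaussian concentration on the scale $N^{-1/2}$ \cite[Section 4.4]{AGZ}.

If $\xi,\zeta$ have generators $a,a'$, the Levi-Civita derivative $\LC_\xi\zeta$ has generator $\xi a'-\frac12[a,a']$. We have $0\le\Ric\le CN$ and the standard identities
\begin{equation}\label{eq:boch}
\xi(\dv\zeta)=\dv(\LC_\xi\zeta)-\Tr(\LC\xi\circ\LC\zeta)-\Ric(\xi,\zeta),\qquad
\E(\dv\xi)^2=\E\big[\Tr(\LC\xi\circ\LC\xi)+\Ric(\xi,\xi)\big].
\end{equation}

\subsection{Moving the top spectral block}\label{sec:inv}
Fix a scale $\kappa=o(1)$. We work at points of $\bbG$ where \eqref{eq:ll} holds for $b\in\{1,\rho_j,Q_j\}$. For a matrix-valued function $Y$ we write $Y=\caO_\kappa(L)$ if, for every $q\ge0$,
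\[
\|\nabla_{a^1}\cdots\nabla_{a^q}Y\|_p\le C_qL\kappa^{-q}\prod_i\|a^i\|_{p_i}\qquad\text{whenever }\ \frac1p=\sum_i\frac1{p_i}\le1 .
\]
These bounds multiply, by H\"older's inequality. We have
\begin{equation}\label{eq:dZ}
\nabla Z=\kappa^{-1}Z(\nabla H)Z,\qquad\nabla(ZbZ)=G(\nabla H)(ZbZ)+(ZbZ)(\nabla H)G+Z(\nabla b)Z.
\end{equation}
Hence $Z=\caO_\kappa(1)$ and $Z\mathring bZ=\caO_\kappa(\sqrt\kappa)$. A smooth function of $Z$ is an average of the matrices $e^{\ii tZ}$ with a rapidly decaying weight. By Duhamel's formula it is $\caO_\kappa(1)$.

Put
\[
\Lambda=\sum_jc_j\rho_j,\qquad c_j=\frac1{y_*K''(y_*)\tr\rho_j^2}.
\]
For Hermitian $Y$, let $\xi[Y]$ be the vector field with generator $(c_j[Y,\rho_j])_j$. Equivalently,
\begin{equation}\label{eq:xi}
\xi[Y]=\frac\beta2\sum_{j,r}\Tr(Y\nabla_{jr}\Lambda)\,\nabla_{jr}.
\end{equation}
The derivative of $H$ along $\xi[Y]$ is
\[
\Gamma Y=\sum_jc_j(\rho_jYQ_j+Q_jY\rho_j-2Y).
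\]
By \eqref{eq:crit}, $\Gamma=1+\caE$, where $\caE Y$ is a sum of $4J$ terms $bYb'$ in each of which $\sigma(b)=0$ or $\sigma(b')=0$.

Let $\chi=\chi(Z)$ be a smooth cutoff, equal to $1$ for $Z\ge1/3$ and to $0$ for $Z\le1/4$. It equals $1$ on the range of the spectral projection $P_\kappa=\mathbf 1(H\ge E_+-\kappa)$. Define $\caR Y$ as the solution of
\begin{equation}\label{eq:R}
\caR Y=\chi Y\chi-\chi\,\caE(\caR Y)\,\chi .
\end{equation}

\begin{lem}\label{lem:inv}
For every Hermitian $Y$ we have $P_\kappa(\Gamma\caR Y)P_\kappa=P_\kappa YP_\kappa$. Moreover, $\caR Y-\chi Y\chi$ is a sum over $l\ge1$ of $(4J)^l$ terms
\begin{equation}\label{eq:words}
Z^2L\,Y\,L'Z^2 .
\end{equation}
Here $L$ and $L'$ are products of $O(l)$ factors, each a fixed smooth function of $Z$ or a matrix $ZbZ$, and at least $l$ of the factors in $L$ and $L'$ together have $\sigma(b)=0$. Finally, at almost every point under consideration, the eigenvalues above $E_+-\kappa$ are simple.
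\end{lem}

\begin{proof}
Iterate \eqref{eq:R}, and use that $\chi$ is any power of $Z$ times a smooth function of $Z$. The $l$th order terms are bounded by $(C\sqrt\kappa)^l\|Y\|$, and $q$ derivatives of $L,L'$ cost a factor $C_ql^q\kappa^{-q}$. So the series converges with all its derivatives. Compressing \eqref{eq:R} by $P_\kappa$ gives the first claim.

The $\lambda_i$ are differentiable almost everywhere. If $\lambda_i=\lambda_{i+1}$ at such a point, the nonnegative function $\lambda_i-\lambda_{i+1}$ has zero gradient there. But a suitable $\xi[\caR Y]$ splits this eigenvalue at first order.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove the theorem with $C\epsilon$ in place of $\epsilon$. We use the scales
\[
\kappa_0=N^{-5\epsilon},\qquad\kappa_1=N^{-6\epsilon},\qquad\kappa_2=N^\epsilon(k/N)^{2/3}.
\]
We may assume $\kappa_2\le\kappa_1^3$, since otherwise the claim is trivial. Let $n_1=\lceil C_1N\kappa_1^{3/2}\rceil$ with $C_1$ large. Let $\Omega\subset\bbG$ be the interior of the set on which \eqref{eq:ll} holds at the scales $\kappa_0$ and $\kappa_2$ for $b\in\{1,\rho_j,Q_j\}$, and on which
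\[
\lambda_k\ge E_+-\kappa_2,\qquad E_+-C\kappa_1\le\lambda_{n_1+1}\le\lambda_{n_1}\le E_+-\kappa_1 .
\]
By Proposition~\ref{prop:ll}, these inequalities hold w.o.p.\ with room to spare. The quantities in them are $N^C$-Lipschitz. Mollifying an indicator function therefore gives a smooth $\Theta:\bbG\to[0,1]$ that is supported in $\Omega$, has its first three derivatives bounded by $N^C$, and is w.o.p.\ locally equal to $1$.

A \emph{test function} is a smooth $F:\R^k\to[-1,1]$ whose first two derivatives are bounded by $N^C$. We evaluate it at $(\lambda_1,\dots,\lambda_k)$, which gives a Lipschitz function on $\bbG$. For a matrix $Y$ and a real function $\phi$, put
\[
\caL_YF=\sum_{i\le k}(\mathbf u_i^*Y\mathbf u_i)\,\partial_iF,\qquad\caL_\phi F=\sum_{i\le k}\phi(\lambda_i)\,\partial_iF .
\]
The following two lemmas are proved in Section~\ref{sec:der}.

\begin{lem}\label{lem:bv}
For every smooth $F$ and $i\le k$ we have $|\E[\Theta\,\partial_iF]|\le N^C\|F\|_\infty$.
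\end{lem}

Thus the law of $(\lambda_i)_{i\le k}$ changes by $O(1/N)$ in total variation when it is mollified on a scale $N^{-C}$. The same holds for its images under the coordinatewise diffeomorphisms used below, and for mixtures of these. So all total variation distances in the proof of Theorem~\ref{thm:main} can be computed with test functions, up to $O(1/N)$.

\begin{lem}\label{lem:ibp}
Let $Y$ be Hermitian, with $Y=\caO_{\kappa_2}(1)$ on $\Omega$. Let $|\phi^{(q)}(x)|\le C_q\kappa_2^{-q}$ for $|x-E_+|\le2\kappa_2$ and $q\ge0$. Assume that $Y$, $\phi$ and $\phi'$ are polynomially bounded elsewhere. Then every test function satisfies
\[
|\E\caL_\phi F|\le CN\sqrt{\kappa_2},\qquad|\E\caL_Y\caL_\phi F|\le CN^2\kappa_2 .
\]
The second bound also holds for $\E\caL_\phi\caL_\phi F$.
\end{lem}

The key estimate is the following. It is proved in Section~\ref{sec:dec}. Write $t(x)=(x-E_+)/\kappa_1$ and $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_{n_1+1})$.

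\begin{prop}[Decoupling]\label{prop:dec}
Let $Y$ be Hermitian and bounded, with $Y=\caO_{\kappa_0}(1)$ on $\Omega$. For every $D$ there are $d=d(D,\epsilon)$ and bounded functions $\pi_0,\dots,\pi_d$ of $\boldsymbol\lambda$ such that
\[
\E\Big|\E[\mathbf u_i^*Y\mathbf u_i\mid\boldsymbol\lambda]-\sum_{l=0}^d\pi_l\,t(\lambda_i)^l\Big|\le CN^{-D},\qquad i\le n_1 .
\]
\end{prop}

These three statements yield a comparison of free sums.

\begin{prop}[Comparison]\label{prop:comp}
Let $\bfA$ and $\wt\bfA$ be $\tau$-regular tuples of the same size $N$. There is a number $s$, independent of $k$ and measurable in the tuples, such that $|s|\le N^{-\beta+C\epsilon}$ and
\[
\dTV\Big(\big(T(\lambda_i)-s\big)_{i\le k},\ \big(\wt T(\wt\lambda_i)\big)_{i\le k}\Big)\le N^{C\epsilon}\kappa_2 .
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{Step 1: Gaussian and Wishart matrices.} Let $\wt H$ be a GOE or GUE matrix, or a Wishart matrix $N^{-1}YY^*$, where $Y$ is standard Gaussian of size $N\times\varrho N$ and $\varrho\in\{4,1/4\}$. Then $\wt H$ is a sum of two independent invariant matrices of the same type: halve the variance, or split the columns as evenly as possible. Given the spectra $\wt\bfA$ of these two summands, $\wt H$ is a model as in Definition~\ref{def:model}.

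The corresponding pairs of semicircle or Marchenko--Pastur laws are regular. In the first case $K_j(y)=1/y+y/2$, $y_*=1$ and $\omega_j=3/2>\sqrt2$. In the second, $K_j(y)=1/y+\varrho_j/(1-y)$ with $\varrho_1+\varrho_2=\varrho$. Here $y_*=(1+\sqrt\varrho)^{-1}$ is smaller than the value $(1+\sqrt{\varrho_j})^{-1}$ of $g_j$ at the upper edge. Let $\bar T$ and $\bar E_+$ belong to this pair of laws.

By rigidity \cite{EYY,BEKYY}, w.o.p.\ each summand is bounded and its largest eigenvalue is within $o(1)$ of the edge of its law. Also its Cauchy transform is within $N^{-1+\epsilon}$ of that of its law, at a fixed distance to the right of the support. By Lemma~\ref{lem:stab}(i), $\wt\bfA$ is then regular and $\wt T=\bar T+O(N^{-1+\epsilon})$. We restrict to this event.

Apply Proposition~\ref{prop:comp} conditionally on $\wt\bfA$, and put $x_i=T(\lambda_i)$. The law of $(\bar T(\wt\lambda_i))_{i\le k}$ is within $N^{C\epsilon}\kappa_2$ of that of $(x_i+\psi(x_i))_{i\le k}$, where
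\[
\psi(x)=\bar T\circ\wt T^{-1}(x-s)-x .
\]
The random function $\psi$ is independent of $H$. It is analytic and $O(N^{-1+C\epsilon})$ near $0$.

Interpolate linearly between $\psi$ and $\psi(0)$. Their difference is $O(N^{-1+C\epsilon}\kappa_2)$ for $|x|\le C\kappa_2$. So, by the first bound in Lemma~\ref{lem:ibp}, replacing $\psi$ by $\psi(0)$ costs $N^{C\epsilon}\kappa_2^{3/2}$. Next expand to second order in $\psi(0)$ around $\E\psi(0)$. The linear term has mean zero. By Lemma~\ref{lem:ibp} with $\phi=1/T'$, the remainder is at most $N^{-2+C\epsilon}N^2\kappa_2$. Hence $\psi$ can be replaced by the constant $\E\psi(0)$.

We have $|\E\psi(0)|\le N^{-\beta+C\epsilon}$. This is clear for $\beta=1$. For $\beta=2$, up to $O(N^{-2+C\epsilon})$, the number $\psi(0)$ is a constant multiple of $\wt E_+-\bar E_+$. To the same accuracy it is a linear combination of the errors of the two Cauchy transforms at fixed points outside the supports. Smooth normalized linear statistics of GUE and complex Wishart matrices have bias $O(N^{-2})$ \cite{PS}, which gives the claim.

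Thus Proposition~\ref{prop:comp} also holds between $H$ and $\wt H$, with the map $\bar T$.

\emph{Step 2: changing the size.} For two laws on $\R^k$, write $\nu\approx_N\nu'$ if they are within $N^{C\epsilon}(k/N)^{2/3}$ in total variation after a common shift of all coordinates. The shift must be independent of $k$ and at most $N^{2/3-\beta+C\epsilon}$. For each model consider the law of $(N^{2/3}T(\lambda_i))_{i\le k}$, with its own size and its own deterministic $T$. By Step 1 these laws are related by $\approx_N$ for all our models of size $N$.

Let $Y$ have size $N\times4N$. The matrices $N^{-1}YY^*$ and $(4N)^{-1}Y^*Y$ have the same nonzero eigenvalues up to the factor $4$. Their Marchenko--Pastur laws satisfy $N\mu([x,\infty))=4N\mu'([x/4,\infty))$ for $x>0$. So their unfolded eigenvalues near the edge coincide. Writing $\nu_N$ for the law in the Gaussian case, we get $\nu_N\approx_N\nu_{4N}$.

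Apply this at the sizes $4^lN$, $l\ge0$, with $k$ fixed. The errors and the shifts are bounded by geometric series. Hence suitable shifts of $\nu_{4^lN}$ converge in total variation. By the definition of the Airy process, the limit is a shift of the law of $(\alpha_i)_{i\le k}$. This proves the theorem with $|s|\le N^{2/3-\beta+C\epsilon}$. For $\beta=2$, Lemma~\ref{lem:ibp} shows that removing the shift costs at most $N^{-1+C\epsilon}$. \qed

\subsection{Proof of Proposition \ref{prop:comp}}
Let $H$ and $\wt H$ be independent, and let $H_u=uH+(1-u)\wt H$. This is a regular model by Lemma~\ref{lem:stab}(ii). All notation now refers to $H_u$. Let $v=-\partial_uT_u/T_u'$ near $E_+$, extended to a smooth compactly supported function. Since $T_u$ carries $\mu_u$ to a fixed measure near the edge,
\begin{equation}\label{eq:cont}
\partial_u\int W\,\dd\mu_u=\int vW'\,\dd\mu_u
\end{equation}
for $W$ supported near $E_+$.

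Put $Y=\partial_uH_u-v(H_u)$. Let $F_0$ be a test function and $F=F_0((T_u(\lambda_i)-s_u)_{i\le k})$, where $s_0=0$ and $\dot s_u$ is chosen below. Then
\begin{equation}\label{eq:du}
\frac{\dd}{\dd u}\E F=\E\caL_YF-\dot s_u\,\E\caL_{1/T_u'}F+O(N^{-1}).
\end{equation}
It suffices to bound this by $N^{C\epsilon}\kappa_2$.

\emph{Step 1: the coefficients.} Apply Proposition~\ref{prop:dec} to $Y$, with a large absolute $D$. We recover the $\pi_l$ by least squares. Fix a smooth bump $w\ge0$ supported in $(-1,0)$, and put
\[
w_l(x)=t(x)^lw(t(x)),\qquad\sfG_{ll'}=\tr w_{l+l'}(H_u),\qquad\sfb_l=\tr\big(w_l(H_u)Y\big),\qquad0\le l,l'\le d .
\]
By Proposition~\ref{prop:mean} and concentration, w.o.p.\ $c\le\kappa_1^{-3/2}\sfG\le C$ as a matrix. Let $\iota$ be a smooth compactly supported map that equals matrix inversion on this set, and put
\[
\delta=\kappa_1^{-3/2}\,\iota(\kappa_1^{-3/2}\sfG)\,\sfb .
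\]
Only the eigenvalues with $i\le n_1$ contribute to $\sfG$ and $\sfb$, w.o.p. So Proposition~\ref{prop:dec} gives $\E[\sfb\mid\boldsymbol\lambda]=\sfG\pi$, and then $\E[\delta\mid\boldsymbol\lambda]=\pi$, both up to $O(N^{1-D})$ in $L^1$. Since $\partial_iF$ is a function of $\boldsymbol\lambda$,
\begin{equation}\label{eq:split}
\E\caL_YF=\sum_l(\E\delta_l)\,\E\caL_{t^l}F+\sum_l\Cov\big(\delta_l,\caL_{t^l}F\big)+O(N^{-1}).
\end{equation}
The vector $\delta$ is a smooth function of normalized traces, and each derivative costs at most $\kappa_1^{-5/2}$. H\"older's inequality gives, everywhere on $\bbG$ and for $q\ge1$,
\begin{equation}\label{eq:ddelta}
|\nabla_{a^1}\cdots\nabla_{a^q}\delta|\le C_qN^{-1+C\epsilon}\kappa_1^{-3q}\prod_i\|a^i\|_{p_i}\qquad\text{if }\ \sum_i1/p_i=1 .
\end{equation}

\emph{Step 2: the mean.} Choose $W$ supported in $|x-E_+|\le2\kappa_1$ and smooth on the scale $\kappa_1$, with $W'=w_l$ on $(-\infty,E_++\kappa_1]$. Keep $W$ fixed, and put $e(u')=\E\tr W(H_{u'})-\int W\dd\mu_{u'}$ for $u'\in[0,1]$ with $|u'-u|\le\kappa_1$.

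Proposition~\ref{prop:mean} gives $|e|\le N^{-\beta+C\epsilon}$, and direct differentiation gives $|e^{(q)}|\le C_q\kappa_1^{-q}$. We use the interpolation inequality $|e'|\le C_q(h^{-1}\|e\|_\infty+h^{q-1}\|e^{(q)}\|_\infty)$, with $h=N^{-\epsilon}\kappa_1$ and $q$ large. It gives $|e'(u)|\le N^{-\beta+C\epsilon}$. By \eqref{eq:cont} and Proposition~\ref{prop:mean},
\[
\E\sfb_l=e'(u)-\Big(\E\tr(vW')(H_u)-\int vW'\dd\mu_u\Big)+O(N^{-2})=O(N^{-\beta+C\epsilon}).
\]
By the Poincar\'e inequality, the covariance of the two factors in $\delta$ is $O(N^{-2+C\epsilon})$. Hence $|\E\delta|\le N^{-\beta+C\epsilon}$.

Choose $\dot s_u=\gamma\,\E\delta_0$, which does not depend on $k$. The function $\sum_l(\E\delta_l)t^l-\dot s_u/T_u'$ then vanishes at $E_+$. It is therefore $N^{-1+C\epsilon}\kappa_2$ times a function $\phi$ as in Lemma~\ref{lem:ibp}. So the first sum in \eqref{eq:split} and the second term in \eqref{eq:du} together contribute at most $N^{C\epsilon}\kappa_2^{3/2}$.

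\emph{Step 3: the covariance.} Let $\zeta_l$ be the gradient of $\int_0^{N^{-1+\epsilon}}e^{r\Delta}\delta_l\,\dd r$, and let $Y_l$ be the derivative of $H_u$ along $\zeta_l$. By the spectral gap,
\[
\Cov\big(\delta_l,\caL_{t^l}F\big)=\E\big[\zeta_l\caL_{t^l}F\big]+O(N^{-1})=\E\caL_{Y_l}\caL_{t^l}F+O(N^{-1}).
\]
The heat semigroup commutes with the $\nabla_a$ and contracts the supremum norm. Hence \eqref{eq:ddelta}, the duality of Schatten norms and $\kappa_2\le\kappa_1^3$ give $Y_l=\caO_{\kappa_2}(N^{-2+C\epsilon})$. By Lemma~\ref{lem:ibp}, the covariance is at most $N^{C\epsilon}\kappa_2$. Integrating \eqref{eq:du} over $u\in[0,1]$ proves the proposition, with $s=s_1$. \qed

\subsection{Proof of Corollary \ref{cor:affine}}
We need three facts about the Airy process. The first is that $-\alpha_k\asymp k^{2/3}$ for large $k$, almost surely \cite[Theorem 6.1]{Vi}.

The other two follow from \cite[Theorem 1.1]{BMP}. It states that for the GOE and GUE, $\tr(z-H)^{-1}$ differs from its semicircle value by $O((N\im z)^{-1})$ in $L^2$, when $|\re z|\le2$ and $0<\im z\le c$. Let $\ell\ge1$. The Helffer--Sj\"ostrand formula and the limit $N\to\infty$ give, for $\phi$ supported in $[-3,-1/2]$,
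\begin{equation}\label{eq:A1}
\Big\|\sum_i\phi(\alpha_i/\ell)-\frac{\ell^{3/2}}\pi\int\phi(x)\sqrt{-x}\,\dd x\Big\|_{L^2}\le C\|\phi\|_{C^3}.
\end{equation}
Next, let $\psi$ be smooth and supported in $[-2\ell,2\ell]$, with $|\psi|+\ell|\psi'|\le1$. Then for $F\in C_c^\infty(\R^k)$,
\begin{equation}\label{eq:A2}
\Big|\E\sum_{i\le k}\psi(\alpha_i)\,\partial_iF(\alpha_1,\dots,\alpha_k)\Big|\le C\sqrt\ell\,\|F\|_\infty .
\end{equation}
To see this, let $X=N^{2/3}(H-2)$ with $H$ Gaussian, and let $x_i$ be the eigenvalues of $X$. Integrate by parts along the matrix field $\psi(X)$. The second moment of its Gaussian divergence is at most
\[
C\,\E\Big[N^{-1/3}\sum_i\psi(x_i)^2+\sum_{i,j}\Big(\frac{\psi(x_i)-\psi(x_j)}{x_i-x_j}\Big)^2\Big]\le o(1)+C\,\E\Big(\sum_i\frac\ell{\ell^2+x_i^2}\Big)^2\le C\ell .
\]
Letting $N\to\infty$ gives \eqref{eq:A2}.

Since $d_N$ increases with $k$, we may assume $k\le N^{1/2}$ in both parts. By Theorem~\ref{thm:main} it remains to compare $(\Psi(\alpha_i))_{i\le k}$ with $(\alpha_i)_{i\le k}$, where
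\[
\Psi(x)=\wt\gamma N^{2/3}\big(T^{-1}(N^{-2/3}(x+s))-\wt E\big).
\]
For $1\le\ell\le N^{1/3}$, Taylor expansion gives, in $C^3([-3,3])$,
\begin{equation}\label{eq:Psi}
\frac{\Psi(\ell x)}\ell=x-\frac{T''(E_+)}{2\gamma^2}N^{-2/3}\ell x^2+o(N^{-2/3}\ell)+O(N^{-7/30}/\ell).
\end{equation}

For (i), choose $k^{2/3}\ll\ell\ll N^{4/15}$. With probability $1-o(1)$ all $k$ points lie in $[-\ell,\ell]$. By \eqref{eq:Psi}, $\Psi-\mathrm{id}$ agrees there with $o(\ell^{-1/2})$ times a function $\psi$ as in \eqref{eq:A2}. Linear interpolation and \eqref{eq:A2} give $d_N\to0$.

For (ii), choose $N^{4/15}\ll\ell\ll k^{2/3}$ and a smooth bump $\phi\ge0$ supported in $[-2,-1]$. Consider the statistic $\sum_{i\le k}\phi(x_i/\ell)$ for the two vectors. With probability $1-o(1)$ the restriction $i\le k$ has no effect. By \eqref{eq:A1}, the statistic stays within $O(1)$ of a deterministic value in both cases. Since $\int\phi'(x)|x|^{5/2}\dd x\ne0$, \eqref{eq:Psi} shows that the two values differ by at least $cN^{-2/3}\ell^{5/2}\to\infty$. Hence $d_N\to1$. \qed

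\section{Proof of Proposition \ref{prop:dec}}\label{sec:dec}

In this section and in Section~\ref{sec:div}, the objects $G$, $Z$ and $\caR$ are taken at the scale $\kappa_0$.

\subsection{Frames}
Let $1\le n\le n_1$. Over $\Omega\cap\{\lambda_n>\lambda_{n+1}\}$, let $P$ be the projection on the top $n$ eigenvectors. Consider the bundle of $N\times n$ isometries $V$ with $VV^*=P$, with the uniform measure on each fibre. We lift vector fields by the rule $\dot V=\dot PV$. This transport is an isometry between fibres, so the lifted $\nabla_{jr}$ preserve the measure. Put
\[
M=V^*(H-E_+)V .
\]
Then $\|M\|\le C\kappa_1$ and $\dot M=V^*\dot HV$.

Let $0\le\varphi\le1$ be smooth on the scale $\kappa_0$, equal to $1$ below $E_+-\kappa_0$ and to $0$ above $E_+-\kappa_0/2$. First order perturbation theory gives $\dot V=\dot V_{\rm near}+\dot V_{\rm far}$, where
\begin{equation}\label{eq:dV}
\dot V_{\rm near}=\sum_{i\le n<m}\frac{1-\varphi(\lambda_m)}{\lambda_i-\lambda_m}\,\mathbf u_m\mathbf u_m^*\dot H\mathbf u_i\mathbf u_i^*V,\qquad
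\dot V_{\rm far}=\frac1{2\pi\ii}\oint_{|w|=\kappa_0/4}G_w\dot HV(w-M)^{-1}\dd w .
\end{equation}
Here
\begin{equation}\label{eq:Gw}
G_w=\varphi(H)(E_++w-H)^{-1}=G+\kappa_0^{-1}Z^2\psi_w(Z),
\end{equation}
and the functions $\psi_w$ are uniformly smooth.

For a fixed Hermitian $n\times n$ matrix $S$, let $D_S$ be the lift of $\xi[\caR(VSV^*)]$. By Lemma~\ref{lem:inv}, $P_{\kappa_0}\dot HP_{\kappa_0}=VSV^*$ along this field. Therefore $D_SM=S$, the other eigenvalues above $E_+-\kappa_0$ do not move, and $\dot V_{\rm near}=0$. In particular, derivatives along $D_S$ produce no small denominators.

We say that a scalar or matrix function $f$ on the bundle has \emph{size} $L$ if
\[
\|D_{S_1}\cdots D_{S_q}f\|\le C_qL\kappa_0^{-q}\prod_i\|S_i\|_1\qquad\text{for all }q\ge0 .
\]
Sizes multiply. The matrix $M$ has size $\kappa_0$. By \eqref{eq:dV}, Lemma~\ref{lem:inv} and induction on $q$, the frame $V$ has size $1$, and every function that is $\caO_{\kappa_0}(L)$ has size $L$. The next lemma is proved in Section~\ref{sec:div}.

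\begin{lem}\label{lem:div}
We have
\[
\dv D_S=\beta\sum_{m>n}(1-\varphi(\lambda_m))\Tr\big(S(M+E_+-\lambda_m)^{-1}\big)+N\Tr\big(S(\Xi_0+\Xi)\big),
\]
where $\Xi_0$ is bounded and commutes with $M$, and $\Xi$ is Hermitian of size $\kappa_0$.
\end{lem}

\subsection{The iteration}
Take $n=n_1$. In this subsection $(a_r)$ and $(e_r)$ are the bases in dimension $n$. The field $R_r=D_{[a_r,M]}$ conjugates $M$ and fixes $\boldsymbol\lambda$. The linear field $M\mapsto[a_r,M]$ is divergence free, and $\Tr([a_r,M]B)=0$ whenever $B$ commutes with $M$. So Lemma~\ref{lem:div} gives
\[
\dv R_r=N\Tr\big(a_r[M,\Xi]\big).
\]

Let $\Pi_i=V^*\mathbf u_i\mathbf u_i^*V$, so that $R_r\Pi_i=[a_r,\Pi_i]$. For an $n\times n$ matrix function $f$ of size $1$, put
\[
m_i(f)=\E\big[\Theta\Tr(\Pi_if)\mid\boldsymbol\lambda\big].
\]
By \eqref{eq:cas} we have $\sum_ra_rR_rf=\sum_r[e_r,M]D_{e_r}f$, and
\[
\sum_r(R_r+\dv R_r)\Tr(\Pi_ia_rf)=\Tr\Pi_i\Big(nf-\Tr f+\sum_r[e_r,M]D_{e_r}f-\frac{2N}\beta[M,\Xi]f\Big).
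\]
Multiply by $\Theta$ and by a smooth function of $\boldsymbol\lambda$ with compact support in the set where the coordinates are distinct, and integrate. After integration by parts, only derivatives of $\Theta$ remain on the left. Those terms are polynomially bounded and vanish w.o.p. Hence, up to an error that is $O(N^{-D})$ in $L^1$ for every $D$,
\begin{equation}\label{eq:SD}
m_i(f)=\E\big[\Theta\,n^{-1}\Tr f\mid\boldsymbol\lambda\big]+m_i(\caT_0f)+t(\lambda_i)\,m_i(\caT_1f),
\end{equation}
where
\[
\caT_0f=\frac{2N}{\beta n}[M,\Xi]f-\frac1n\sum_re_rMD_{e_r}f,\qquad\caT_1f=\frac{\kappa_1}n\sum_re_rD_{e_r}f .
\]

We claim that $\caT_0f$ and $\caT_1f$ have size $N^{-\epsilon}$. The first term of $\caT_0f$ has size $N\kappa_0^2/n\asymp N^{-\epsilon}$. For the other terms we use that, for every linear map $\mathcal A$ on matrices,
\begin{equation}\label{eq:contr}
\Big\|\sum_re_rB\mathcal A(e_r)\Big\|\le C\|B\|_1\sup_{\|S\|_1\le1}\|\mathcal A(S)\|.
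\end{equation}
It suffices to check this for $B=\mathbf p\mathbf q^*$. Then $\mathbf x^*\sum_re_rB\mathcal A(e_r)\mathbf y=\mathbf q^*\mathcal A(\mathbf p\mathbf x^*+\theta(\mathbf p\mathbf x^*)^\top)\mathbf y$ by \eqref{eq:cas}, and \eqref{eq:contr} follows.

Now apply $q$ derivatives $D_S$ with $\|S\|_1\le1$ to $n^{-1}\sum_re_rMD_{e_r}f$. If none of them falls on $M$, then \eqref{eq:contr} and $\|M\|_1\le Cn\kappa_1$ give the bound $C_q\kappa_1\kappa_0^{-q-1}$. If one does, it replaces $M$ by $S$, and the bound is $C_qn^{-1}\kappa_0^{-q}$. As $\kappa_1/\kappa_0=N^{-\epsilon}$, this term has size $N^{-\epsilon}$. The same argument applies to $\caT_1f$, which proves the claim.

Start from $f=V^*YV$ and apply \eqref{eq:SD} $d+1$ times. The first term on the right of \eqref{eq:SD} does not depend on $i$. So we obtain a polynomial of degree $d$ in $t(\lambda_i)$ whose coefficients are bounded functions of $\boldsymbol\lambda$. The remainder is $O(N^{-(d+1)\epsilon})$, because $|t(\lambda_i)|\le C$ on $\Omega$. Taking $d\ge D/\epsilon$ and real parts proves the proposition. \qed

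\section{Estimates for derivatives}\label{sec:der}

\subsection{Proof of Lemma \ref{lem:div}}\label{sec:div}
Put $B=VSV^*$. By \eqref{eq:xi},
\begin{equation}\label{eq:div}
\dv D_S=\frac\beta2\Tr\big((\caR B)\Delta\Lambda\big)+\frac\beta2\sum_{j,r}\Tr\big(\nabla_{jr}(\caR B)\,\nabla_{jr}\Lambda\big).
\end{equation}
Since $\chi B\chi=B$ identically, $\caR B$ is $B$ plus the terms \eqref{eq:words} with $Y=B$.

We use two scalar bounds. By \eqref{eq:dZ}, derivatives do not remove factors of $Z$. Together with \eqref{eq:ll}, this shows that for $b\in\{1,\rho_j,Q_j\}$ and $f$ of size $1$,
\begin{equation}\label{eq:scal}
\kappa_0^{-1}\tr(bZ^2f)\quad\text{and}\quad\tr bG-\tr b\rho_j\qquad\text{have size }\sqrt{\kappa_0}.
\end{equation}

\emph{Step 1: the near part of $\nabla V$.} Define a linear map on Hermitian matrices by $\caJ(\dot H)=\dot V_{\rm near}SV^*+VS\dot V_{\rm near}^*$. By \eqref{eq:xi}, $\Gamma Y=\frac\beta2\sum\Tr(Y\nabla_{jr}\Lambda)\nabla_{jr}H$. So the total contribution of $\dot V_{\rm near}$ to \eqref{eq:div} is the trace of the linear map $\Gamma\caR\caJ$.

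The map $\caJ$ depends only on the $P_{\kappa_0}$ block of its argument and takes values in that block. By Lemma~\ref{lem:inv}, this trace equals the trace of $\caJ$, which is
\[
\beta\sum_{i\le n<m}\frac{1-\varphi(\lambda_m)}{\lambda_i-\lambda_m}\,\mathbf u_i^*B\mathbf u_i .
\]
This is the first term in the lemma. From now on only $\dot V_{\rm far}$ is kept.

\emph{Step 2: the cancellation.} Put $\caW(Y)=\frac12\Delta\Lambda+\sum_{j,r}(\nabla_{jr}\Lambda)Y(\nabla_{jr}H)$. Let $Y$ be $G$ or $G_w$. By \eqref{eq:cas},
\[
\caW(Y)=N\sum_jc_j\Big(\tr(\rho_jY)\,Q_j+\big(\tr(Q_jY)-1\big)\rho_j+y_*-2\tr Y\Big)+\theta\caW',
\]
where $\caW'$ has size $\kappa_0^{-1}$. By \eqref{eq:Gw} and \eqref{eq:scal}, each $\tr(bY)$ can be replaced by $\tr(b\rho_j)$ with an error of size $\sqrt{\kappa_0}$. The sum then becomes
\[
\frac N{y_*K''(y_*)}\sum_j\Big(Q_j-\frac{y_*}{\tr\rho_j^2}\Big)=\frac{N(E_+-H)}{y_*K''(y_*)},
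\]
by \eqref{eq:crit}. This is the reason for the choice of $\Lambda$. Thus
\begin{equation}\label{eq:W}
\caW(Y)=\frac{N(E_+-H)}{y_*K''(y_*)}+N\sum_{b\in\{1,\rho_j,Q_j\}}\varepsilon_b\,b+\theta\caW',
\end{equation}
with scalars $\varepsilon_b$ of size $\sqrt{\kappa_0}$.

\emph{Step 3: the leading term $B$.} Its contribution to \eqref{eq:div} is
\[
\beta\re\frac1{2\pi\ii}\oint\Tr\big(V^*\caW(G_w)V(w-M)^{-1}S\big)\dd w .
\]
Insert \eqref{eq:W} and write $V^*bV=\sigma(b)+V^*\chi\mathring b\chi V$. The last matrix has size $\sqrt{\kappa_0}$. The terms with $E_+-H$ or $\sigma(b)$ give a function of $M$ with scalar coefficients, which we call $N\Xi_0$. The other terms give $\Tr(Sf)$ with $f$ of size $N\kappa_0+\kappa_0^{-1}\le2N\kappa_0$.

\emph{Step 4: the terms $B'=Z^2LBL'Z^2$ of order $l\ge1$.} First combine $\Delta\Lambda$ with the derivatives of the two outermost factors $Z$. Since $\nabla Z=G(\nabla H)Z=Z(\nabla H)G$, they give
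\[
\frac\beta2\Tr\big(\caW(G)B'+B'\caW(G)^*\big).
\]
We have $(E_+-H)Z=\kappa_0(1-2Z)$, so $\caW(G)Z$ has size $N\sqrt{\kappa_0}$ by \eqref{eq:W}. This contribution is therefore $\Tr(Sf)$, with $f$ of size $N\sqrt{\kappa_0}\,(C\sqrt{\kappa_0})^l$.

Next let the derivative fall on the second $Z$, on a factor of $L$, or on $V$. By \eqref{eq:dZ}, \eqref{eq:dV} and Duhamel's formula, the result is a sum or average of expressions
\[
\kappa_0^{-1}Z^2f_1\,a_r\,f_2Sf_3 .
\]
The product of the sizes of $f_1,f_2,f_3$ is at most $(C\sqrt{\kappa_0})^l$. Indeed, the derivative of $Z\mathring bZ$ in \eqref{eq:dZ} either keeps this small factor or lacks the factor $\kappa_0^{-1}$.

Pair this expression with $\nabla_{jr}\Lambda=c_j[a_r,\rho_j]$ and sum over $r$. By \eqref{eq:cas} we get terms
\[
\kappa_0^{-1}\Tr(bZ^2f_1)\,\Tr(f_2Sf_3b'),\qquad b,b'\in\{1,\rho_j\}.
\]
For $\beta=1$ there are also single traces, with prefactor $\kappa_0^{-1}\le N\sqrt{\kappa_0}$. By \eqref{eq:scal}, all these terms again have the form $\Tr(Sf)$ with $f$ of size $N\sqrt{\kappa_0}(C\sqrt{\kappa_0})^l$. Derivatives falling to the right of $S$ are treated symmetrically.

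The constants $C_q$ in these bounds grow polynomially in $l$. So the sum over all terms with $l\ge1$ has size $N\kappa_0$. Taking the Hermitian part defines $N\Xi$. \qed

\subsection{Proof of Lemma \ref{lem:bv}}
Let $n\le k$. The field $D_I$ does not depend on the frame. It raises $\lambda_1,\dots,\lambda_n$ at unit speed and fixes $\lambda_{n+1},\dots,\lambda_{k+1}$. By Lemma~\ref{lem:div}, $\dv D_I\ge-CN^2$, because the first term there is nonnegative.

Let $h$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. The field $h((\lambda_n-\lambda_{n+1})/\eta)\,\Theta D_I$ is Lipschitz on $\bbG$. Its divergence has mean zero and is at least $-N^C$, uniformly in $\eta>0$. So the divergence has $L^1$ norm at most $2N^C$. Integrating by parts and letting $\eta\to0$ gives
\[
|\E[\Theta(\partial_1+\dots+\partial_n)F]|\le2N^C\|F\|_\infty .
\]
Taking differences in $n$ proves the lemma. \qed

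\subsection{Proof of Lemma \ref{lem:ibp}}
We now work at the scale $\kappa=\kappa_2$. Up to a negligible error we may cut off $\phi$ outside $|x-E_+|\le2\kappa$. Then $\phi(H)=\caO_\kappa(1)$, so the last assertion of the lemma is a special case of the second bound.

Call a vector field on $\Omega$ \emph{local} if the $j$th component of its generator is a bounded sum of terms $bZYZb'$, with $Y=\caO_\kappa(1)$ and $b,b'$ functions of $X_j$. By Lemma~\ref{lem:inv}, $\xi[\caR Y]$ is local when $Y=\caO_\kappa(1)$. By \eqref{eq:dZ}, if $\xi$ and $\zeta$ are local, so is $\kappa\LC_\xi\zeta$.

We bound the Hilbert--Schmidt norm $|\LC\xi|$ of a local field. Derivatives of $Z$ and of $Y$ cost $\kappa^{-1}$ and factor through the map $Y'\mapsto ZY'Z$, whose Hilbert--Schmidt norm is at most $\|Z\|_2^2$. Derivatives of $b,b'$ and the commutator term in $\LC$ contribute at most $CN\|Z\|_2^2$ to $|\LC\xi|^2$. So \eqref{eq:ll} gives
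\begin{equation}\label{eq:H1}
|\LC\xi|^2+N|\xi|^2\le C\big(\kappa^{-2}\|Z\|_2^4+N\|Z\|_2^2\big)\le CN^2\kappa .
\end{equation}

Let $\xi=\Theta\,\xi[\caR\phi(H)]$ and $\zeta=\Theta\,\xi[\caR Y]$. Where $\Theta=1$, they act on functions of $\lambda_1,\dots,\lambda_k$ as $\caL_\phi$ and $\caL_Y$. The cutoff matters only on an event of negligible probability, on which all quantities are polynomially bounded. By \eqref{eq:boch} and \eqref{eq:H1}, the $L^2$ norms of $\dv\xi$, $\dv\zeta$ and $\kappa\dv\LC_\xi\zeta$ are therefore at most $CN\sqrt\kappa$. Up to $O(N^{-1})$,
\[
\E\caL_\phi F=-\E[F\dv\xi],\qquad
\E\caL_Y\caL_\phi F=-\E[(\xi F)\dv\zeta]=\E\big[F\big(\dv\xi\,\dv\zeta+\xi(\dv\zeta)\big)\big].
\]
The first expression is at most $CN\sqrt\kappa$. By the first identity in \eqref{eq:boch}, the second is at most $C(N^2\kappa+N\kappa^{-1/2})\le CN^2\kappa$. \qed

\appendix

\section{Stability of the free convolution}\label{app:edge}

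\begin{proof}[Proof of Lemma \ref{lem:edge}]
Let $F_j=1/g_j$. Its Nevanlinna representation is
\[
F_j(\omega)=\omega-\tr A_j-\int\frac{\dd\hat\mu_j(x)}{\omega-x},
\]
where $\hat\mu_j\ge0$ has mass at most $\tau^{-2}$ and is supported in the convex hull of the spectrum of $A_j$. So $F_j$ is increasing and concave to the right of the spectrum. In the variable $w=1/y$, the function $K=\sum F_j^{-1}(w)-(J-1)w$ is therefore convex, and $y_*$ is its minimum.

The critical point equation reads $\sum_j(1-1/F_j'(\omega_j))=1$. Hence $\int(\omega_j-x)^{-2}\dd\hat\mu_j\ge1/J$ for some $j$. For this $j$ we get $\omega_j\le C$ and $\hat\mu_j(\R)\ge\tau^2/J$. It follows that $c\le y_*\le1/\tau$ and that all $\omega_j$ are bounded. Moreover,
\[
\frac{\dd^2K}{\dd w^2}=-\sum_j\frac{F_j''}{(F_j')^3}\asymp1\qquad\text{for }1/y_*\le w\le C .
\]

For $z=E_++\kappa$ with $\kappa>0$, let $m(z)$ be the solution of $K(m)=z$ in $(0,y_*)$. For $\kappa\le C$ we obtain
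\begin{equation}\label{eq:m}
y_*-m(z)\asymp|K'(m(z))|\asymp\sqrt\kappa,\qquad|m^{(q)}(z)|\le C_q\kappa^{1/2-q}\quad(q\ge1).
\end{equation}
The $K_j$ are analytic and bounded on a fixed disc around $y_*$. There $K-E_+=\zeta^2$ with $\zeta$ conformal and $\zeta'(y_*)=-\gamma^{-3/2}$. So $m$ continues as $\zeta^{-1}(\sqrt{z-E_+})$ near $E_+$.

By additivity of the $R$-transform, $m$ is the Cauchy transform of $\mu$ for large $z$. By analytic continuation this remains true in the upper half-plane near $[E_+,\infty)$. So $\mu$ has no mass above $E_+$. Near $E_+$ its density is $\pi^{-1}\sqrt{E_+-x}$ times an analytic function with value $\gamma^{3/2}$ at $E_+$. Integration gives $T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Part (i) follows from the implicit function theorem, since $|g_j'(\omega_j)|\asymp K''(y_*)\asymp1$.

For (ii), let $0<u<1$. The joint tuple has
\[
K_u(y)=uK(uy)+(1-u)\wt K((1-u)y)-1/y .
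\]
By the Cauchy--Schwarz inequality $K_j'(y)\ge-y^{-2}$, and so $K'(y),\wt K'(y)\ge-y^{-2}$. Hence $K_u'\ge0$ at $y=\min(y_*/u,\wt y_*/(1-u))$. Since $K_u(0+)=\infty$, there is a critical point $y_u$ not exceeding this value. In particular $y_u\le y_*+\wt y_*$.

The gap for $uA_j$ is $u(K_j(uy_u)-\lambda_{\max}(A_j))$. It is at least $u\tau$, and also at least $1/y_u-2u/\tau$, so it is at least $c$. The other summands are symmetric, and the cases $u=0,1$ are immediate. Smoothness in $u$ follows from the implicit function theorem.
\end{proof}

\section{Local laws}\label{app:ll}

In this appendix $G=G(z)=(z-H)^{-1}$, $g=\tr G$ and $\hat\omega_j=(1+\tr X_jG)/g$. Then
\begin{equation}\label{eq:sumom}
\sum_j\hat\omega_j=z+\frac{J-1}g .
\end{equation}
For a function $b$ of $X_j$, \eqref{eq:cas} gives
\begin{equation}\label{eq:ward}
N^{-2}\sum_r\nabla_{jr}\Tr(a_rGb)=g\Big(\tr\big((\hat\omega_j-X_j)bG\big)-\tr b\Big)+\frac\theta N\tr\big([G,X_j]Gb\big).
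\end{equation}
For real $z$, the left side is the divergence of the field $\xi_b$ with generator $\beta^{-1}N^{-2}[b,G]$ in the $j$th factor.

We use the following moment bound. If $f$ is real, $|f-\dv\xi|\le h$ and $|\xi f|\le h^2$, then
\begin{equation}\label{eq:stein}
\|f\|_{L^{2p}}\le C_ph .
\end{equation}
Indeed, integration by parts gives $\E f^{2p}\le h\,\E|f|^{2p-1}+(2p-1)h^2\,\E f^{2p-2}$.

\begin{proof}[Proof of Proposition \ref{prop:ll}]
Let $z=E_++\kappa$ with $N^{-2/3+\epsilon}\le\kappa\le C$. Put $\epsilon'=\epsilon/4$ and $h=N^{-1}\kappa^{-1/2}$.

\emph{Step 1: an estimate with a cutoff.} Let $\vartheta\ge0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $C_0$ fixed in Step 2, put
\[
\Upsilon=\vartheta\big(N^{1-\epsilon'}\kappa(g-m)\big)\,\vartheta\big(C_0^{-1}(\kappa^{1/2}\tr G^2+\kappa^{3/2}\tr G^3)\big)\,\mathbf 1(\lambda_1<z).
\]
This is a smooth function on $\bbG$. On its support, $c\le G\le CN^{1/3}\kappa^{-1/2}$ and $|g-m|\ll\sqrt\kappa$. So \eqref{eq:m} gives $g<y_*$, $|K'(g)|\asymp\sqrt\kappa$ and
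\[
|z-K(g)|\asymp\sqrt\kappa\,|g-m|\le CN^{\epsilon'}h .
\]
By H\"older's inequality, $|\xi_b\tr(b'G)|\le CN^{-2}\tr G^3\le CN^{-2}\kappa^{-3/2}$ and $|\xi_b\tr G^q|\le CN^{-2}\tr G^{q+2}$. Hence
\[
|\xi_b\Upsilon|\le C\big(N^{-\epsilon'}h+N^{-2}\|G\|^2\big)\le CN^{-\epsilon'}h .
\]

Take $b_j=(K_j(g)-X_j)^{-1}$, so that $\tr b_j=g$ and $\tr b_jG\asymp1$. For this choice the main term of \eqref{eq:ward} is $(\hat\omega_j-K_j(g))\,g\tr b_jG$. Put
\[
\xi=\Upsilon\sum_j\frac{\xi_{b_j}}{g\tr b_jG},\qquad f=\Upsilon\,(z-K(g)).
\]
Derivatives of the scalars $g$ and $\tr b_jG$ contribute $O(N^{-2}\kappa^{-3/2})$ to $\dv\xi$. So \eqref{eq:sumom} and the bounds above give $|f-\dv\xi|\le Ch$ and $|\xi f|\le Ch^2$. By \eqref{eq:stein} and a union bound, w.o.p.
\begin{equation}\label{eq:cut}
\Upsilon\,|g-m|\le N^{\epsilon'/2}/(N\kappa)
\end{equation}
at all points of a grid of mesh $N^{-10}$. For $z\in[z_1,z_1+1]$ with $z_1$ a large constant, we have $c\le g\le y_*/2$ deterministically. There the same proof works with $\Upsilon=1$.

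\emph{Step 2: continuity.} Suppose that $\lambda_1<z\le z_1$, and that $|g(z')-m(z')|\le N^{\epsilon'}/(N(z'-E_+))$ for all $z'\in[z,z_1+1]$. Taking $q$th differences with step $\eta\le\kappa N^{-\epsilon'}$ and using \eqref{eq:m}, we get
\begin{equation}\label{eq:diff}
\frac1N\sum_i\frac{q!\,\eta^q}{\prod_{l=0}^q(z-\lambda_i+l\eta)}\le C_q\Big(\eta^q\kappa^{1/2-q}+\frac{N^{\epsilon'}}{N\kappa}\Big).
\end{equation}
Choose $\eta=\kappa N^{-\epsilon'}$ and $q>2/\epsilon'$. If $z-\lambda_1\le\eta$, the left side is at least $c/(N(z-\lambda_1))$. So in any case $z-\lambda_1\ge c\kappa N^{-\epsilon'}$. Now use \eqref{eq:diff} with $q=1,2$. It gives
\[
\tr G^{q+1}\le C\kappa^{1/2-q}+CN^{3\epsilon'-1}\kappa^{-q-1}\le C\kappa^{1/2-q}.
\]
So $\Upsilon=1$ at $z$, if $C_0$ is large. Then \eqref{eq:cut} and Lipschitz continuity extend the hypothesis to the next grid point on the left. By induction it holds w.o.p.\ on the whole range.

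\emph{Step 3: counting eigenvalues.} Since $\epsilon$ is arbitrary, Step 2 proves the first two bounds in \eqref{eq:ll}. They imply the upper bound on the number of eigenvalues, at all dyadic scales. Also $\kappa\tr G(z)^2\ge g(z)-g(z+\kappa)\ge c\sqrt\kappa$, so $\|Z\|_2^2\ge cN\kappa^{3/2}$. The eigenvalues below $E_+-L\kappa$ contribute at most $CL^{-1/2}N\kappa^{3/2}$ to this norm. Taking $L$ large, and replacing $\kappa$ by $\kappa/L$, gives the lower bound.

\emph{Step 4: the last two bounds in \eqref{eq:ll}.} Let $f$ be $\Upsilon$ times the main term of \eqref{eq:ward}, and let $\xi=\Upsilon\xi_b$. Then $|f-\dv\xi|+|\xi f|\le Ch$. Since $\sqrt h\le N^{-3\epsilon/4}\sqrt\kappa$, \eqref{eq:stein} gives w.o.p.
\[
\tr\big((\hat\omega_j-X_j)bG\big)=\tr b+O(\sqrt\kappa).
\]
The choice $b=\rho_j$ shows that $\hat\omega_j=\omega_j+O(\sqrt\kappa)$. Replacing $b$ by $b\rho_j$ then gives the third bound.

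For the fourth we may assume that $\kappa$ is small. By Lemma~\ref{lem:stab}(i), $H\pm\sqrt\kappa\,\mathring b$ are regular models. Under the perturbation $X_j+r\mathring b$, the derivative of $K_j(y_*)$ at $r=0$ is $\sigma(\mathring b)=0$. Since the edge is the minimum of $K$, the edges of the two models are at most $E_++C\kappa$. The first bound, applied to these models, gives
\[
\pm\sqrt\kappa\,\mathring b\le E_++C\kappa-H\le C'\kappa Z^{-1}.
\]
Hence $\|Z\mathring bZ\|\le C'\sqrt\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Consider the region $|z-E_+|\le c$, $\eta=\im z\ge N^{-7\epsilon}$. Put $\bar g=\E g$ and $\bar\omega_j=(1+\E\tr X_jG)/\bar g$. These satisfy \eqref{eq:sumom}.

Suppose that $\bar g$ and the $\bar\omega_j$ lie in small fixed neighbourhoods of $y_*$ and $\omega_j$. Take the expectation of \eqref{eq:ward} with $b=(\bar\omega_j-X_j)^{-1}$; the identity is linear in $b$, so complex $b$ are allowed. By the Poincar\'e inequality, the covariances of the normalized traces are $O(N^{-2}\eta^{-4})$. So $\bar g=g_j(\bar\omega_j)+O(N^{-\beta}\eta^{-4})$, and therefore
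\[
K(\bar g)=z+O(N^{-\beta}\eta^{-4}).
\]
The equation $K(y)=z$ has two roots near $y_*$. One is $m(z)$, and the other has imaginary part at least $c\eta$. Since $\im\bar g<0$, we conclude that
\begin{equation}\label{eq:gbar}
|\bar g-m(z)|\le CN^{-\beta}\eta^{-5}.
\end{equation}
Then $\bar g$ and $\bar\omega_j$ are within $C|z-E_+|^{1/2}+o(1)$ of $y_*$ and $\omega_j$. For small $c$ this improves the assumption. The assumption holds at $z=E_++(2+\ii)N^{-\epsilon}$, by Proposition~\ref{prop:ll} and the resolvent identity. By continuity, \eqref{eq:gbar} holds in the whole region.

Finally, apply the Helffer--Sj\"ostrand formula with an almost analytic extension $\wt\phi$ supported in $|\im z|\le\kappa$ and satisfying $|\bar\partial\wt\phi|\le C_q\kappa^{-1}(|\im z|/\kappa)^q$. For large $q$, the strip $|\im z|\le N^{-7\epsilon}$ contributes $O(N^{-2})$. On the rest we use \eqref{eq:gbar}.
\end{proof}

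\end{document}
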